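# HYPERGRAPHS THAT CONTAIN A SIMPLEX ARE UNCOMMON

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hypergraph is *common* if random 2-colourings asymptotically minimize the number of its monochromatic copies. It is shown that for $r\ge 3$ no $r$-uniform hypergraph that has four edges on some $r+1$ vertices is common. This is a hypergraph form of the theorem of Jagger, Šťovíček and Thomason about graphs containing $K_4$. Two families are then classified completely. The triangle is the only common Steiner system $S(s,r,v)$ with $2\le s\le r<v$, and an $r$-uniform cycle whose consecutive edges share $\ell$ vertices is common if and only if $\ell\le r/2$.

## 1. Introduction.

This note determines what becomes of two basic facts about Ramsey multiplicity when graphs are replaced by hypergraphs. We begin by recalling those facts.

Let $H$ be an $r$-uniform hypergraph, or *$r$-graph*, with $m$ edges. Given a red-blue colouring of the $r$-subsets of $\{1,\dots,N\}$, consider the proportion of injections $V(H)\to\{1,\dots,N\}$ under which all edges of $H$ receive the same colour. For a uniformly random colouring its expectation is $2^{1-m}$. We call $H$ *common* if the proportion is at least $2^{1-m}-o(1)$ for every colouring, and *uncommon* otherwise.

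Goodman [6] proved that the triangle is common. Erdős [4] conjectured the same for every complete graph, and Burr and Rosta [1] for every graph. Both conjectures are false: Thomason [10] showed that $K_t$ is uncommon for $t\ge4$, and the best current bounds for $K_4$ and $K_5$ are due to Even-Zohar and Feinstein [5]. The first of our two facts is the theorem of Jagger, Šťovíček and Thomason [8] that *every graph containing $K_4$* is uncommon (see also [3]). The second is Sidorenko's theorem [9] that all cycles are common.

For hypergraphs, the closest earlier work that we know of is that of Conlon, Lee and Sidorenko [2]. An $r$-graph $H$ with $m$ edges is called *Sidorenko* if its homomorphism density in every $r$-graph of density $p$ is at least $p^m$. By convexity, this implies that $H$ is common. It is shown in [2] that many $r$-partite $r$-graphs are not Sidorenko, among them all 3-partite 3-uniform tight cycles. That does not decide whether they are common, since a hypergraph with few copies of $H$ may have a complement with very many.

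We shall show that the first fact has a stronger form in higher uniformity. Although the triangle is common, its analogue for $r\ge3$, the complete $r$-graph on $r+1$ vertices, is contained in no common $r$-graph. Indeed, any four of its edges are enough, and four cannot be replaced by three. We know of no earlier result that excludes a fixed $r$-graph from all common $r$-graphs when $r\ge3$. The second fact, by contrast, fails exactly when consecutive edges share more than half of their vertices. In particular, no tight cycle of uniformity at least 3 is common, which strengthens the result of [2] on tight cycles and extends it to every uniformity. We obtain nothing new for graphs, and we do not classify all common hypergraphs.

The usual way to beat the random colouring is to colour each $r$-set $x$ red with probability $(1+U(x))/2$. The number of monochromatic copies then expands as a sum over subhypergraphs with an even number of edges. If $U$ is a function of random labels on the vertices, and its average over any one label is zero, then only subhypergraphs with no vertex of degree 1 survive. Perturbations of this kind are used in [2].

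The difficulty is that the smallest survivors often contribute sums of squares. For instance, a 3-graph that contains a tetrahedron may also contain many copies of $\{v12,v23,v34,v41\}$, which has the same number of edges and always contributes a non-negative amount. Similarly, in the 3-uniform tight cycle of length $3k$, the smallest survivors are obtained by deleting every third edge. Each contributes the trace of the $k$th power of a positive semidefinite operator.

We shall therefore build $U$ out of two factors. One depends on vertex labels and serves only to give a chosen configuration a negative weight. The other is a product of independent signs attached to larger sets, which cancel on that configuration but annihilate its competitors. A product of a small signed example with an oscillating factor was used for arithmetic progressions by Gowers [7], and the arithmetic analogue of the theorem of [8] was proved by Versteegen [11].

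## 2. Colourings with few copies of a hypergraph that contains a simplex.

By a *signing* we mean a rule that assigns a random variable $U(x)\in[-1,1]$ to each $r$-subset $x$ of any finite set, in such a way that the joint distribution of $(U(\phi(e)))_{e\in H}$ is the same for every injection $\phi$ defined on $V(H)$. Our signings will be defined from independent labels by rules that do not refer to the names of the vertices, so this condition will always hold. We write

$$D(H,U)=\sum_F\ \mathbb E\prod_{e\in F}U(e),$$

where the sum is over all non-empty sets $F$ of edges of $H$ with $|F|$ even.

**Lemma 1.** *If $D(H,U)<0$ for some signing $U$, then $H$ is uncommon.*

**Proof.** Given $U$, colour each $r$-subset $x$ of $\{1,\dots,N\}$ red with probability $(1+U(x))/2$, independently. If $H$ has $m$ edges, then each injection gives a monochromatic copy with probability

$$2^{-m}\,\mathbb E\Big[\prod_{e\in H}(1+U(e))+\prod_{e\in H}(1-U(e))\Big]=2^{1-m}\big(1+D(H,U)\big).$$

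This does not depend on $N$, and some colouring does at least as well as the average. $\square$

We need two small examples. The first is a random function on triples that gives the tetrahedron, that is, the four triples of a 4-set, a negative weight.

Given a set $Y$, mark each of its elements independently with probability $1/2$, and give each pair $uv$ an independent uniform sign $\sigma_{uv}$. For a triple $T=uvw$, let $\eta(T)$ be $-1$ if $T$ has no marked element, $1$ if it has exactly one, and $0$ otherwise. Define

$$h(T)=\eta(T)\,\sigma_{uv}\sigma_{vw}\sigma_{uw}.$$

**Lemma 2.** *Let $\mathcal T$ be a non-empty set of at most four triples from $Y$. Then $\mathbb E\prod_{T\in\mathcal T}h(T)$ is $-3/16$ if $\mathcal T$ is a tetrahedron, and $0$ otherwise.*

**Proof.** The average over the signs is zero unless every pair lies in an even number of members of $\mathcal T$, so suppose that this is the case. If $uvw\in\mathcal T$, then $\mathcal T$ also contains triples $uvx$, $uwy$ and $vwz$ with $x,y,z\notin\{u,v,w\}$, and these account for all its members. The pair $ux$ must be covered a second time, which forces $y=x$. Likewise the pair $vx$ forces $z=x$. Thus $\mathcal T$ is a tetrahedron, and the signs cancel.

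It remains to average $\prod_T\eta(T)$. With probability $1/16$ none of the four vertices is marked, and the product is $1$. With probability $4/16$ exactly one is marked, and the product is $-1$. Otherwise some triple has two marked elements, and the product is $0$. $\square$

The second example is Thomason's [10], and the calculation below is essentially the one in [8]. Let $Q$ be the quadratic form

$$Q(\xi)=\xi_1^2+\xi_1\xi_2+\xi_2^2+\xi_3\xi_4+\dots+\xi_{2k-1}\xi_{2k}$$

on $\mathbb F_2^{2k}$. Its polar form $\beta(\xi,\zeta)=Q(\xi+\zeta)+Q(\xi)+Q(\zeta)$ is non-degenerate, and $\mathbb E_\xi(-1)^{Q(\xi)}=-2^{-k}$. Give each $u\in Y$ an independent uniform label $\xi_u\in\mathbb F_2^{2k}$, and set

$$g(uv)=(-1)^{Q(\xi_u+\xi_v)}.$$

**Lemma 3.** *Let $G$ be a graph with at least one edge and no isolated vertices. Then $\mathbb E\prod_{uv\in G}g(uv)$ equals $-2^{-k}$ if $G$ is a complete graph of even order, and has modulus at most $4^{-k}$ otherwise.*

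**Proof.** We are estimating $\mathbb E(-1)^q$, where $q=\sum_{uv\in G}Q(\xi_u+\xi_v)$. The polar form of $q$ is $\sum_{u,v}L_{uv}\beta(\xi_u,\zeta_v)$, where $L$ is the Laplacian matrix of $G$ reduced mod 2. If $L$ has rank $\rho$, then this form has rank $2k\rho$. Writing $q(\xi+\zeta)+q(\xi)$ as $q(\zeta)$ plus the polar form, and averaging first over $\xi$, we obtain

$$|\mathbb E(-1)^q|^2\le 2^{-2k\rho}.$$

This gives the required bound if $\rho\ge2$.

Since $G$ has no isolated vertices, $L$ has no zero row. So if $\rho=1$, then every entry of $L$ is $1$, which says that $G$ is complete and has odd degrees. Conversely, for a complete graph of even order we have

$$q=\sum_uQ(\xi_u)+\sum_{u<v}\beta(\xi_u,\xi_v)=Q\Big(\sum_u\xi_u\Big).$$

As $\sum_u\xi_u$ is uniformly distributed, the average is $-2^{-k}$. $\square$

We now place independent copies of these examples in all the links of a hypergraph at once. Observe that when $s=r$ the first hypothesis of the next theorem holds automatically.

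**Theorem 4.** *Let $s\le r$, and let $H$ be an $r$-graph in which no set of $s$ vertices lies in two different edges. Let $A,X_1,X_2,X_3,X_4$ be disjoint sets of vertices, with $|X_1|=\dots=|X_4|=d\ge1$ and $A$ possibly empty. Suppose that one of the following holds.*

*(a) $|A|+3d=s$, and the four sets $A\cup X_i\cup X_j\cup X_l$ lie in four different edges of $H$.*

*(b) $|A|+2d=s$, and the six sets $A\cup X_i\cup X_j$ lie in six different edges of $H$.*

*Then $H$ is uncommon.*

**Proof.** Let $b=3$ in case (a) and $b=2$ in case (b). A *pattern* in an $r$-set $x$ is a pair $(B,T)$, where $B$ is a subset of $x$ of size $|A|$ and $T$ is a collection of $b$ disjoint $d$-subsets of $x\setminus B$. Let $M$ be the number of patterns in an $r$-set.

Take $Y$ to be the set of all $d$-sets of vertices. For each vertex set $B$ of size $|A|$, let $u_B$ be a copy of $h$ in case (a), or of $g$ in case (b), with all these copies independent. For $0<\epsilon\le1/M$ define

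$$U(x)=\epsilon\sum_{(B,T)}u_B(T),$$

where the sum is over the patterns in $x$. This is a signing.

If we multiply out, then $D(H,U)$ becomes a sum with one term for each non-empty even set $F$ of edges and each choice of a pattern $(B_e,T_e)$ in every $e\in F$. A pattern involves exactly $s$ vertices, so different edges of $H$ cannot choose the same pattern. Hence the sets $\mathcal T_B=\{T_e:B_e=B\}$ are $b$-graphs on $Y$ with $|F|$ edges between them, and no edge is repeated within any one of them. By independence, the term in question is

$$\epsilon^{|F|}\prod_B\ \mathbb E\prod_{T\in\mathcal T_B}u_B(T).$$

In case (a), Lemma 2 shows that every term with $|F|=2$ vanishes. It also shows that a term with $|F|=4$ vanishes unless a single $\mathcal T_B$ is non-empty and is a tetrahedron, in which case the term is $-3\epsilon^4/16$. The hypothesis supplies at least one such term. Therefore

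$$D(H,U)\le-\tfrac3{16}\epsilon^4+O_H(\epsilon^6),$$

which is negative for small $\epsilon$.

In case (b), fix $\epsilon=1/M$. By Lemma 3, each non-empty $\mathcal T_B$ contributes a factor of modulus at most $2^{-k}$. So a term has modulus at most $4^{-k}$ unless a single $\mathcal T_B$ is non-empty and is a complete graph of even order, in which case the term equals $-\epsilon^{|F|}2^{-k}$. The hypothesis supplies such a term with $|F|=6$, and the number of terms does not depend on $k$. Therefore

$$D(H,U)\le-\epsilon^62^{-k}+O_H(4^{-k}),$$

which is negative for large $k$. In both cases Lemma 1 completes the proof. $\square$

**Corollary 5.** *Let $r\ge3$. Every $r$-graph in which some $r+1$ vertices span at least four edges is uncommon. So is every $r$-graph in which the link of some $r-2$ vertices contains $K_4$.*

**Proof.** Four edges on $r+1$ vertices omit four different vertices. Take these as $X_1,\dots,X_4$, let $A$ consist of the other $r-3$, and apply case (a) with $s=r$ and $d=1$. The second statement is case (b) with $s=r$ and $d=1$. $\square$

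**Remark.** Three edges on $r+1$ vertices form a triangle in the link of the $r-2$ vertices that they share. Applying Goodman's theorem in each link shows that this $r$-graph is common, so the number four is best possible.

Recall that a *Steiner system* $S(s,r,v)$ is an $r$-graph on $v$ vertices in which every $s$-set lies in exactly one edge. The case $s=r$ gives the complete hypergraphs.

**Corollary 6.** *If $2\le s\le r<v$, then a Steiner system $S(s,r,v)$ is common if and only if it is the triangle.*

**Proof.** Suppose first that $s\ge3$. Choose $s$ vertices in an edge and one vertex outside that edge. The resulting $(s+1)$-set lies in no edge, so its $s$-subsets lie in $s+1\ge4$ different edges. Case (a) of Theorem 4 therefore applies with $d=1$.

If $s=2$, it is enough by case (b), with $A$ empty and $d=1$, to find four vertices no three of which lie in an edge. For $r=2$ these exist unless $v=3$, and the triangle is common. For $r\ge3$, take vertices $x,y$ in an edge $e$ and a vertex $p\notin e$. Let $x'$ be a third vertex of the edge through $p$ and $x$, and let $y'$ be a third vertex of the edge through $p$ and $y$. Those two edges meet only in $p$. Any three of $x,x',y,y'$ include two vertices from one of them and a vertex outside it, so no edge contains all three. $\square$

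## 3. Colourings with few cycles.

Let $1\le\ell<r$ and $m\ge3$, put $d=r-\ell$ and $n=md$, and assume that $n\ge r+d$. The *$r$-uniform $\ell$-cycle* with $m$ edges has vertex set $\mathbb Z_n$ and edges

$$e_j=\{jd,jd+1,\dots,jd+r-1\}\qquad(j\in\mathbb Z_m).$$

The assumption on $n$ says that consecutive edges meet in exactly $\ell$ vertices. We write

$$f_j=e_{j-1}\cap e_j=\{jd,\dots,jd+\ell-1\}.$$

The cycle is *tight* if $\ell=r-1$.

A long cycle contains neither configuration from Theorem 4, so we need a different signing. We shall put signs on $\ell$-sets, which forces a surviving set of edges to travel all the way round the cycle. Vertex labels will record how far it has travelled. For graphs such a walk can turn back on itself, and this is what produces squares. The next proof shows that it cannot do so when $\ell>r/2$.

**Theorem 7.** *An $r$-uniform $\ell$-cycle $C$ is common if and only if $\ell\le r/2$.*

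**Proof.** Suppose first that $\ell\le r/2$. Then the sets $f_j$ are disjoint, and $e_j$ consists of $f_j$, $f_{j+1}$ and $r-2\ell$ vertices that lie in no other edge. Given a colouring, call a tuple with a repeated entry red. For $\ell$-tuples $P$ and $P'$, let $W(P,P')$ be the probability that $P$, $P'$ and $r-2\ell$ further independent uniform vertices form a red $r$-tuple. Up to an error $O(1/N)$, the proportion of monochromatic copies of $C$ is

$$t(C_m,W)+t(C_m,1-W),$$

where $t(C_m,\cdot)$ is the homomorphism density of the graph cycle of length $m$. Sidorenko's theorem [9] states that this is at least $2^{1-m}$ for every symmetric $W$ with values in $[0,1]$. So $C$ is common.

From now on let $\ell>r/2$. Then $r>2d$, so $m\ge4$. If $n=r+d$, then the edges are the complements of $m$ disjoint $d$-sets. Taking four of these as $X_1,\dots,X_4$ and the union of the rest as $A$, we can apply case (a) of Theorem 4 with $s=r$.

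We may therefore assume that $n>r+d$. Two non-consecutive edges now meet in at most $\max(r-2d,\,2r-n)<\ell$ vertices. Consequently, an $\ell$-set that lies in two edges is one of the sets $f_j$, and it lies in $e_{j-1}$ and $e_j$ only. We also need the sets

$$c_j=f_j\cap f_{j+1}=\{(j+1)d,\dots,jd+\ell-1\}.$$

They have size $2\ell-r\ge1$, and $c_{j-1}\ne c_j$.

Give each vertex $v$ a uniform *type* $\tau(v)\in\mathbb Z_n$. Give each $\ell$-set $S$ a uniform sign $z(S)$, and each $(2\ell-r)$-set $S$ a uniform sign $w(S)$. All these choices are independent. An $r$-set $x$ has *index* $i$ if $\tau$ maps it bijectively onto $e_i$. In that case its *faces* are

$$x^-=x\cap\tau^{-1}(f_i)\qquad\text{and}\qquad x^+=x\cap\tau^{-1}(f_{i+1}).$$

We set $U(x)=0$ if $x$ has no index. Otherwise the definition depends on the parity of $m$.

If $m$ is even, let $U(x)=-z(x^-)z(x^+)$ when $x$ has index $1$, and let $U(x)=z(x^-)z(x^+)$ for every other index.

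If $m$ is odd, let $0<\delta\le1$, write $x^\circ=x\cap\tau^{-1}(c_0)$, and let

$$U(x)=\begin{cases}0&\text{for index }0,\\ -\delta\,w(x^\circ)\,z(x^+)&\text{for index }1,\\ z(x^-)\,z(x^+)&\text{for indices }2,\dots,m-2,\\ \delta\,z(x^-)\,w(x^\circ)&\text{for index }m-1.\end{cases}$$

This makes sense because $c_0$ is contained in both $e_1$ and $e_{m-1}$. Note that $c_0$ contains the first element of $e_1$, which is not in $f_2$, and the last element of $e_{m-1}$, which is not in $f_{m-1}$. So for the indices $1$ and $m-1$, the set $x^\circ$ is not contained in the face that appears in $U(x)$.

Now fix the types of the vertices of $C$. Let $F$ be a non-empty set of edges such that the average of $\prod_{e\in F}U(e)$ over the signs is non-zero. Every sign $z(S)$ that occurs in this product must occur exactly twice, and it does so in two consecutive edges, which we call *linked*. Call an edge of $F$ *inner* if its value involves both its faces. This depends only on its index. An inner edge $e_j$ is linked to both its neighbours, so its faces are $f_j$ and $f_{j+1}$ in some order.

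We claim that if an inner edge has index $i$, then its two neighbours have indices $i-1$ and $i+1$. The neighbour that shares the face of type $f_i$ has index $i-1$ or $i$, and the other has index $i$ or $i+1$. It is therefore enough to rule out linked edges $e_{j-1}$ and $e_j$ that are both inner and both have index $i$. In that situation, the intersection of the two faces of either edge is mapped by $\tau$ onto $c_i$, so $\tau(c_{j-1})=\tau(c_j)$. But $c_{j-1}$ and $c_j$ are different subsets of $f_j$, on which $\tau$ is injective. This contradiction proves the claim.

It follows that if every edge of $F$ is inner, then $F$ is the whole cycle, and the index moves in steps of $1$ in a fixed direction as we go round it. In particular, each index occurs exactly once.

If $m$ is even, this is the only possibility, and the product is then $-1$. It does occur, for instance when $\tau$ is the identity. Since $|F|=m$ is even, $D(C,U)<0$.

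If $m$ is odd, then $m\ge5$ and $D(C,U)$ is a polynomial in $\delta$, with one factor $\delta$ for each edge of $F$ that is not inner. There is no constant term, since if every edge were inner then index $0$ would occur. There is no linear term, since a single sign $w(S)$ averages to zero. For the quadratic term, $F$ must be a path of linked edges whose two ends are its only non-inner edges.

Suppose that this path has just two edges. They meet exactly in the face that links them. As noted above, each of the two sets $x^\circ$ has a vertex outside that face, and hence outside the other edge. The two signs $w(x^\circ)$ are therefore independent, and the average is zero.

If the path is longer, then by the claim its indices are $1,2,\dots,m-1$, in this order or its reverse. The average is then $-\delta^2$ if the two sets $x^\circ$ coincide, and zero otherwise. They do coincide when $\tau$ is the identity and $F$ consists of all edges except $e_0$, and this $F$ has the even size $m-1$. Thus

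$$D(C,U)=-\gamma\delta^2+O_C(\delta^3)$$

for some $\gamma>0$, and this is negative for small $\delta$. Lemma 1 now shows that $C$ is uncommon for either parity of $m$. $\square$

**Corollary 8.** *If $r\ge3$, then no $r$-uniform tight cycle is common. In particular, the $r$-partite tight cycles, whose lengths are the multiples of $r$ greater than $r$, are not Sidorenko.*

**Proof.** A tight cycle has $\ell=r-1>r/2$, and a Sidorenko hypergraph is common. $\square$

Corollary 5 gives two 3-graphs that can never appear inside a common one. Theorem 7 adds nothing to that list as it stands, since its proof uses the fact that there are no edges besides those of the cycle. We have not been able to decide whether the list is complete.

**Problem.** *Let $H$ be a 3-graph that contains no tetrahedron, and in which no vertex has a copy of $K_4$ in its link. Must $H$ be contained in a common 3-graph?*
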